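\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem*{mthmn}{Main theorem}
\newtheorem*{questn}{Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\arabic*),leftmargin=2.2em}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\Zi}{\mathbb{Z}[i]}
\newcommand{\ccal}{\mathcal{C}}
\newcommand{\kcal}{\mathcal{K}}
\newcommand{\ecal}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\dbar}{\ol{\partial}}
\DeclareMathOperator{\repa}{Re}
\DeclareMathOperator{\impa}{Im}
\DeclareMathOperator{\dist}{dist}
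\DeclareMathOperator{\vol}{vol}

\title[Pseudoconcave graphs without discs]{Continuous $q$-pseudoconcave graphs without holomorphic discs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$q$-pseudoconcave sets, foliations by complex manifolds, Wermer sets.}
\subjclass[2020]{Primary 32F10, 32D20; Secondary 32E20.}

\begin{document}

\begin{abstract}
For all $n\geq1$, $k\geq2$ and $p\geq0$ we construct a continuous mapping from the ball in $\CC^n\times\RR^k$ to $\RR^k\times\CC^p$ whose graph is $n$-pseudoconcave and contains no holomorphic disc. Thus the foliation theorem of Pawlaschyk and Shcherbina holds exactly for $k\leq1$, even if singular leaves of any positive dimension are admitted. The mapping may have any modulus of continuity weaker than the Lipschitz one, and it can be chosen of class $\ccal^1$ if and only if $k\geq3$.
\end{abstract}

\maketitle

\section{Introduction}

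A closed set which is a union of complex submanifolds of positive dimension is pseudoconcave, and one would like to know when this implication can be reversed. Some restriction is needed. Wermer \cite{We} found pseudoconcave sets in $\CC^2$ which contain no holomorphic disc, and Shcherbina \cite{Sh82} found such a set which is the common boundary of two domains of holomorphy. Throughout the paper, a \emph{disc} is a non-constant holomorphic mapping defined on a round disc in $\CC$.

Graphs are known to behave better. Let $B''$ be the unit ball in $\CC^n_z\times\RR^k_u$, and let $f:B''\to\RR^k_v\times\CC^p_\zeta$ be continuous. Setting $w=u+iv$, we regard the graph $\Gamma(f)$ as a closed subset of the domain $B''\times\RR^k_v\times\CC^p_\zeta$ in $\CC^{n+k+p}_{z,w,\zeta}$. It is called \emph{$q$-pseudoconcave} if its complement in this domain is locally $q$-pseudoconvex in the sense of Rothstein (see Section~\ref{sec-sets}).

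\begin{thm}[Pawlaschyk and Shcherbina \cite{PS}]\label{thm-PS}
Let $n\geq1$, $k\in\{0,1\}$, $p\geq0$ and $n+k+p\geq2$. Then $\Gamma(f)$ is $n$-pseudoconcave if and only if it is locally a disjoint union of $n$-dimensional complex submanifolds.
\end{thm}

The case $k=0$, $p=1$ is due to Hartogs \cite{Ha}, and the case $k=1$, $p=0$ to Shcherbina \cite{Sh93} and Chirka \cite{Ch}. Recently Valnegri \cite{Va} extended the theorem to graphs over closed subsets of $\CC^n\times\RR$.

The range $k\geq2$ was left open in \cite{PS}, apart from smooth CR manifolds of CR dimension $n$. That paper ends with a $1$-pseudoconcave real $4$-manifold in $\CC^3$ whose foliation has a singular point, but which is still filled by analytic curves. This leads to the following question.

\begin{questn}
Let $k\geq2$. Is every $n$-pseudoconcave continuous graph a union of $n$-dimensional analytic sets? Does it at least contain one disc?
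\end{questn}

We show that both answers are negative for all $n$, $k\geq 2$ and $p$. A \emph{gauge} is a non-decreasing function $\omega:(0,\infty)\to(0,\infty)$ with $\omega(t)\to0$ and $\omega(t)/t\to\infty$ as $t\to0$. On a closed ball, $\ccal^\omega$ denotes the Banach space of mappings $F$ for which
\[
\|F\|_\omega:=\sup|F|+\sup_{a\neq b}\frac{|F(a)-F(b)|}{\omega(|a-b|)}
\]
is finite, and $\ccal^{1,\omega}$ the space of $\ccal^1$-mappings with first derivatives in $\ccal^\omega$. For a suitable gauge, $\ccal^\omega$ lies in all H\"older classes of exponent less than one.

\begin{mthmn}
Let $n\geq1$, $k\geq2$ and $p\geq0$, let $\omega$ be a gauge and let $\eta>0$.
\begin{enumerate}
\item There is a mapping $f:\ol{B''}\to\RR^k\times\CC^p$ of class $\ccal^\omega$ whose graph over $B''$ is $n$-pseudoconcave and contains no disc.
\item If $k\geq3$, such a mapping can be found in $\ccal^{1,\omega}$. If $k=2$, no such mapping is of class $\ccal^1$.
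\item There is a mapping $f$ of class $\ccal^\infty$ whose graph is $n$-pseudoconcave, and such that all discs in the graph lie over a subset of $B''$ of measure less than $\eta$.
\end{enumerate}
\end{mthmn}

Together with Theorem~\ref{thm-PS}, this determines the exact range of $k$ in the continuous class and in the class $\ccal^1$.

\begin{cor}
Let $n\geq1$, $k,p\geq0$ and $k+p\geq1$. All continuous $n$-pseudoconcave graphs over $B''$ contain discs if and only if $k\leq1$, and in this case they are foliated. All $n$-pseudoconcave graphs of class $\ccal^1$ contain discs if and only if $k\leq2$.
\end{cor}

The examples can be made $q$-pseudoconcave whenever their real dimension $2n+k$ is at least $2q+2$ (Theorem~\ref{thm-graphs}). We do not decide whether (1) holds with a Lipschitz mapping when $k=2$.

The essential case is $k=2$, $p=0$. If $\vphi$ is a \emph{real} function on a ball in $\CC^{n+1}$, then the set $\{w_1-iw_2=\vphi(z,w_1)\}$ is a graph over $(z,u_1,u_2)$, however irregular $\vphi$ may be, and each disc in it projects into a level set of $\vphi$. Our main task is therefore to construct a continuous function \emph{all} of whose level sets are pseudoconcave and free of discs.

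The idea of destroying discs by dense branching is Wermer's; see \cite{HST} for higher dimensions. The work closest to our construction is that of Dujardin \cite{Du}. He combined branching with a subdivision step to obtain maximal plurisubharmonic functions of class $\ccal^{1,\alpha}$ for which the support of the associated current contains no disc. These functions are pluriharmonic off that support, whereas we must remove the discs everywhere. To do so we spin a whole foliation around a lattice of ramified curves, in analogy with Reeb's turbulization. Valnegri \cite{Va} has examples without analytic structure which show that the index $n$ in his theorem cannot be lowered; they are graphs over closed subsets, built from the sets of \cite{HST}.

Section~\ref{sec-sets} contains the facts on $q$-pseudoconcave sets that we need. In Section~\ref{sec-model} we describe the spinning in a two-dimensional model, and in Section~\ref{sec-functions} we iterate it. The Main theorem is proved in Section~\ref{sec-graphs}.

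\section{On $q$-Pseudoconcave Sets}\label{sec-sets}

We write $\Delta_r=\{x\in\CC:|x|<r\}$ and $\Delta=\Delta_1$. The following notions are those of \cite{Ro} and \cite{PS}.

\begin{defn}
Let $1\leq q\leq N-1$. For $a,b\in(0,1)$ put
\[
H_{a,b}:=\{(y',y'')\in\Delta^{N-q}\times\Delta^q:\ |y'|_\infty>a\ \text{ or }\ |y''|_\infty<b\}.
\]
\begin{enumerate}
\item An open set $W\subset\CC^N$ is \emph{Hartogs $q$-pseudoconvex} if $F(H_{a,b})\subset W$ implies $F(\Delta^N)\subset W$ for all $a,b$ and all injective holomorphic $F:\Delta^N\to\CC^N$.
\item A closed subset $S$ of an open set $\Omega\subset\CC^N$ is \emph{$q$-pseudoconcave} if each point of $S$ is the center of a ball $V\subset\Omega$ such that $V\setminus S$ is Hartogs $q$-pseudoconvex.
\end{enumerate}
\end{defn}

We call a set \emph{$q$-filled} if through each of its points there passes a germ of a purely $q$-dimensional analytic set contained in it. The next lemma is essentially known (compare \cite[Proposition 5.2]{PS} and \cite[Section 3]{Va}), but it has a short direct proof.

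\begin{lem}\label{lem-limit}
Let $\Omega\subset\CC^N$ be open and convex, and let $S,S_1,S_2,\ldots$ be closed subsets of $\Omega$. Assume that each $S_j$ is $q$-filled, that each point of $S$ is the limit of a sequence of points $s_j\in S_j$, and that each compact subset of $\Omega\setminus S$ misses $S_j$ for large $j$. Then $\Omega\setminus S$ is Hartogs $q$-pseudoconvex and $S$ is $q$-pseudoconcave.
\end{lem}

\begin{proof}
The second assertion follows from the first, applied to balls in $\Omega$. Note also that $F(H_{a,b})\subset\Omega$ implies $F(\Delta^N)\subset\Omega$, by convexity and the maximum principle in $y'$.

Suppose first that $F(H_{a,b})\subset\Omega\setminus S_j$, and put $T:=F^{-1}(S_j)$. The projection $\pi:T\to\Delta^q$ is proper, so its image is closed. Given $c\in\pi(T)$, choose a point $y$ of maximal Euclidean norm in the compact set $\pi^{-1}(c)$, and a $q$-dimensional germ $A\subset T$ through $y$. By the maximum principle, $y$ is isolated in $A\cap\pi^{-1}(c)$. Hence $\pi|_A$ is finite at $y$, and its image is a neighborhood of $c$. So $\pi(T)$ is open as well. As it omits the origin, $T$ is empty.

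Now let $F(H_{a,b})\subset\Omega\setminus S$. Take $s\in(a,1)$ and $a'\in(a/s,1)$. Then $sH_{a',b}\Subset H_{a,b}$, so $F(sH_{a',b})$ misses $S_j$ for large $j$. By the first step the open set $F(s\Delta^N)$ misses these $S_j$, and therefore it misses $S$. It remains to let $s\to1$.
\end{proof}

In particular, if $f_j\to f$ uniformly on $B''$ and the continuous graphs $\Gamma(f_j)$ are $q$-filled, then $\Gamma(f)$ is $q$-pseudoconcave.

The following two facts will be used only in Proposition~\ref{prop-C1}.

\begin{prop}\label{prop-known}
\begin{enumerate}
\item \cite[Lemma 5.5]{PS} If $\Gamma(f)$ is $n$-pseudoconcave and $\Pi$ is a complex line in $\CC^n_z$, then the part of $\Gamma(f)$ over $\Pi$ is $1$-pseudoconcave in $\Pi\times\CC^{k+p}$.
\item \cite[Theorems 4.2 and 5.1]{Sl} If $S$ is $1$-pseudoconcave, $K\subset S$ is compact and $\varrho$ is plurisubharmonic near $K$, then $\varrho|_K$ attains its maximum on the boundary of $K$ relative to $S$.
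\end{enumerate}
\end{prop}

\section{On Ramified Perturbations of a Product Foliation}\label{sec-model}

Fix $L>2$. In this section we perturb the foliation of $\Delta_L\times\PP$ by the discs $\{t=\mathrm{const}\}$. For $x\in\Delta_L$, $t\in\CC$ and $\lambda\in\Zi$ put
\[
s_\lambda:=t-x-\lambda,\qquad P_\lambda(x,t):=s_\lambda^3-\frac{x}{512L},\qquad C_\lambda:=\{P_\lambda=0\}.
\]
The tubes $\{|s_\lambda|<1/2\}$ are pairwise disjoint, and $C_\lambda\subset\{|s_\lambda|<1/8\}$. Since $x$ has no holomorphic cube root near the origin, $C_\lambda$ contains no holomorphic graph over $\Delta_2$. If $|s_\lambda|\geq1/4$, then $|P_\lambda|\geq|s_\lambda|^3/2$. Hence there is a constant $c_0$ such that
\begin{equation}\label{eq-sum}
\sum_{\lambda:\ |s_\lambda|\geq1/4}\big|D^j(1/P_\lambda)\big|\leq c_0\qquad\text{on }\Delta_L\times\CC,\quad j=0,1,2.
\end{equation}

For $0<\eps<1/c_0$ and a finite set $\Lambda\subset\Zi$ we define
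\[
R(x,t):=t+\eps\sum_{\lambda\in\Lambda}\frac{1}{P_\lambda(x,t)}.
\]
The curves $C_\lambda$ are disjoint and stay away from $\{t=\infty\}$. So $R$ has no points of indeterminacy and is a holomorphic mapping $\Delta_L\times\PP\to\PP$. Its fiber over $\infty$ is the disjoint union of $\{t=\infty\}$ and the curves $C_\lambda$, $\lambda\in\Lambda$.

The mapping $R$ is far from $t$ near these curves. We correct this without changing the foliation. Fix a smooth function $\chi:\PP\to\CC$ with support in $\ol{\Delta_{L+3}}$ such that $|\chi|\leq L+3$ and $\chi(y)=y$ for $|y|\leq L+2$. Put
\[
\theta:=\begin{cases}
\lambda+\chi(R-\lambda)&\text{where }|s_\lambda|<1/2\text{ for some }\lambda\in\Lambda,\\
R&\text{where }|s_\lambda|>1/4\text{ for all }\lambda\in\Lambda,\text{ or }t=\infty.
\end{cases}
\]
Where both cases apply, \eqref{eq-sum} gives $|R-\lambda|\leq1+|t-\lambda|<L+2$, so the two formulas agree. Thus $\theta:\Delta_L\times\PP\to\PP$ is smooth, and locally it is a smooth function of $R$.

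\begin{lem}\label{lem-theta}
On $\Delta_L\times\CC$ we have $|\theta-t|\leq2L+4$. The first and second derivatives of $\theta$ are bounded there by a constant which does not depend on $\Lambda$.
\end{lem}

\begin{proof}
Where the second formula applies, this follows from \eqref{eq-sum}. Let $|s_\lambda|<1/2$ with $\lambda\in\Lambda$. Then $|\theta-t|\leq|\chi|+|t-\lambda|\leq 2L+4$. If $|R-\lambda|>L+3$ at a point, then $\theta$ is constant nearby. Otherwise \eqref{eq-sum} gives $\eps/|P_\lambda|\leq2L+5$ at this point. This bounds the derivatives of $1/P_\lambda$, and hence those of $R$ and $\theta$, in terms of $L$, $\eps$ and $\chi$.
\end{proof}

The next lemma says that a leaf which comes near one of the curves $C_\lambda$ is not a graph over $\Delta_2$.

\begin{lem}\label{lem-nograph}
There is an $\eps\in(0,1/c_0)$ with the following property for all finite sets $\Lambda$. If $\tau:\Delta_2\to\PP$ is holomorphic and $R(x,\tau(x))\equiv c$, then either $\tau\equiv c=\infty$, or
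\begin{equation}\label{eq-alt}
c\in\CC,\qquad|\tau(0)-c|<1\qquad\text{and}\qquad\dist(c,\Lambda)>1.
\end{equation}
\end{lem}

\begin{proof}
If $c=\infty$, the graph of $\tau$ lies in one component of $R^{-1}(\infty)$. It cannot lie in a curve $C_\lambda$, so $\tau\equiv\infty$. If $c$ is finite, then $\tau$ is finite and its graph misses $C_\lambda$ for all $\lambda\in\Lambda$.

Assume that there are $\eps_j\to0$, sets $\Lambda_j$, functions $\tau_j$ and finite values $c_j$ for which \eqref{eq-alt} fails. Denote the corresponding mappings by $R_j$ and $\theta_j$. Translating $\Lambda_j$, $\tau_j$ and $c_j$ by a Gaussian integer, we arrange that $|\tau_j(0)|\leq1$. Since $\theta_j$ is locally a function of $R_j$, it is constant on the graph of $\tau_j$. By Lemma~\ref{lem-theta} the $\tau_j$ are uniformly bounded, so we may assume that they converge locally uniformly to a function $\tau$.

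The graph of $\tau$ meets only finitely many of the curves $C_\lambda$, $\lambda\in\Zi$, and lies in none of them. For $x$ outside a discrete set, \eqref{eq-sum} therefore yields
\[
c_j=R_j(x,\tau_j(x))\longrightarrow\tau(x).
\]
Hence $\tau$ is the constant $c:=\lim c_j$, and $|\tau_j(0)-c_j|\to0$. As \eqref{eq-alt} fails, after passing to a subsequence there is a $\lambda$ which belongs to all $\Lambda_j$ and satisfies $|c-\lambda|\leq1$.

The disc $\{|x-(c-\lambda)|\leq1/4\}$ lies in $\Delta_2$. By Rouch\'e's theorem, $P_\lambda(x,c)$ has a zero in its interior. By Hurwitz's theorem, $P_\lambda(x,\tau_j(x))$ has a zero for large $j$. So the graph of $\tau_j$ meets $C_\lambda$, a contradiction.
\end{proof}

We fix this $\eps$ and shrink the picture in the $t$-direction. Distances and derivatives on $\PP$ are measured by viewing it as the unit sphere in $\RR^3$, and $|\infty|=+\infty$.

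\begin{prop}\label{prop-model}
For $0<\delta<1/(L+1)$ there are a holomorphic mapping $R_\delta$ and a smooth mapping $\theta_\delta$ from $\Delta_L\times\PP$ to $\PP$ with the following properties.
\begin{enumerate}
\item Locally, $\theta_\delta$ is a smooth function of $R_\delta$.
\item On each compact subset of $\Delta_L\times\PP$ we have, with $C$ independent of $\delta$,
\[
\dist(\theta_\delta(x,t),t)\leq C\delta,\qquad|D\theta_\delta|\leq C,\qquad|D^2\theta_\delta|\leq C/\delta.
\]
\item If $\tau:\Delta_2\to\PP$ is holomorphic and $R_\delta(x,\tau(x))\equiv c$, then $|c|>1$ and $|\tau(0)|>1$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\Lambda=\{\lambda\in\Zi:|\lambda|\leq2/\delta\}$ and put
\[
R_\delta(x,t):=\delta R(x,t/\delta),\qquad\theta_\delta(x,t):=\delta\theta(x,t/\delta).
\]
Property (1) is clear. For $|t|\leq4$, property (2) follows from Lemma~\ref{lem-theta}. For $|t|>3$ and $\lambda\in\Lambda$ we have $|t/\delta-x-\lambda|>1$, so $\theta_\delta=R_\delta$ and $|R_\delta-t|\leq\delta$. There $1/\theta_\delta-1/t$ is a holomorphic function of $(x,1/t)$ bounded by $\delta$, and Cauchy's estimates give (2) for $|t|\geq4$.

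For (3), apply Lemma~\ref{lem-nograph} to $\tau/\delta$. The case $c=\infty$ is clear. If $|c|\leq3/2$, then a Gaussian integer nearest to $c/\delta$ belongs to $\Lambda$, which contradicts \eqref{eq-alt}. So $|c|>3/2$ and $|\tau(0)|>3/2-\delta>1$.
\end{proof}

\section{On Functions with Pseudoconcave Level Sets}\label{sec-functions}

Let $m\geq2$, let $B$ be the unit ball in $\CC^m_Z$, and fix a gauge $\omega$. The letters $U$ and $U'$ denote concentric open balls containing $\ol B$.

\begin{defn}
A pair $(h,\Phi)$ is \emph{admissible} on $U$ if $h:U\to\PP$ is holomorphic and non-constant, and $\Phi=\vphi_1+i\vphi_2:U\to\CC$ is locally of the form $\Psi\circ h$, with $\Psi$ smooth on an open subset of $\PP$. In this case
\[
T_\Phi:=d\vphi_1\wedge d\vphi_2
\]
is locally the pull-back by $h$ of a $2$-form, so it is a closed real $(1,1)$-form. An \emph{admissible triple} $(h,\Phi,\psi)$ consists of an admissible pair and a smooth real function $\psi$ with $i\partial\dbar\psi=T_\Phi$.
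\end{defn}

\begin{rem}\label{rem-filled}
Let $(h,\Phi,\psi)$ be admissible. The fibers of $h$ have pure dimension $m-1$, so the level sets of $\vphi_1$ are $(m-1)$-filled. The same is true of the real hypersurface $\{\impa w=\psi(Z)\}$ in $U\times\CC_w$. Indeed, near a point $Z_0$ we have $T_\Phi=i\partial\dbar(g\circ h)$ for a smooth real function $g$ of one variable. Hence $\psi=g\circ h+\impa F$ with $F$ holomorphic. If $(Z_0,w_0)$ lies in the hypersurface, then so does the germ $\{h(Z)=h(Z_0),\ w=w_0+F(Z)-F(Z_0)\}$.
\end{rem}

We measure the distance between admissible triples by the norm of the difference of the pairs $(\Phi,\psi)$ in the Banach space
\[
\ecal:=\ccal^\omega(\ol B,\CC)\times\ccal^{1,\omega}(\ol B,\RR).
\]

\begin{lem}\label{lem-potential}
Let $(h,\Phi,\psi)$ be admissible on $U$ and let $U'\Subset U$. Assume that for small $\delta>0$ we are given admissible pairs $(h_\delta,\Phi_\delta)$ on $U'$ with
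\begin{equation}\label{eq-tame}
|\Phi_\delta-\Phi|\leq C\delta,\qquad|D\Phi_\delta|\leq C,\qquad|D^2\Phi_\delta|\leq C/\delta.
\end{equation}
Then they can be completed to admissible triples such that $(\Phi_\delta,\psi_\delta)\to(\Phi,\psi)$ in $\ecal$ as $\delta\to0$.
\end{lem}

\begin{proof}
If $F$ is $C$-Lipschitz and $|F|\leq a$, then
\[
\|F\|_\omega\leq a+\sup_{t>0}\frac{\min\{2a,Ct\}}{\omega(t)}\leq a+\sup_{0<t\leq2a/C}\frac{Ct}{\omega(t)},
\]
which tends to $0$ with $a$. This shows that $\Phi_\delta\to\Phi$ in $\ccal^\omega$. It also shows that it is enough to find real solutions $\sigma$ of $i\partial\dbar\sigma=T_{\Phi_\delta}-T_\Phi$ which tend to $0$ in $\ccal^1(\ol B)$ and stay bounded in $\ccal^2(\ol B)$, and to put $\psi_\delta:=\psi+\sigma$.

Write $\Phi_\delta=\vphi_1'+i\vphi_2'$. Then $T_{\Phi_\delta}-T_\Phi=d\beta$, where
\[
\beta:=(\vphi_1'-\vphi_1)\,d\vphi_2'-(\vphi_2'-\vphi_2)\,d\vphi_1 .
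\]
By \eqref{eq-tame} we have $|\beta|\leq C\delta$ and $|D\beta|\leq C$, and also $|D(T_{\Phi_\delta}-T_\Phi)|\leq C/\delta$. So the H\"older norms of exponent $1/2$ of $\beta$ and $d\beta$ on $U'$ are $O(\delta^{1/2})$ and $O(\delta^{-1/2})$, respectively.

As $d\beta$ is of type $(1,1)$, the form $\beta^{0,1}$ is $\dbar$-closed. H\"ormander's theorem \cite{Ho} gives a smooth solution of $\dbar g=\beta^{0,1}$ on $U'$ with $\|g\|_{L^2}\leq C\delta$. Then $\sigma:=2\impa g$ satisfies $i\partial\dbar\sigma=d\beta$. The Laplacian of $\sigma$ is a constant multiple of the trace of $d\beta$. In particular it is a linear combination, with constant coefficients, of first derivatives of the coefficients of $\beta$. The interior Schauder estimates in divergence and in non-divergence form \cite[Chapters 4 and 8]{GT} give
\[
\|\sigma\|_{\ccal^{1,1/2}(\ol B)}\leq C\delta^{1/2}\qquad\text{and}\qquad\|\sigma\|_{\ccal^{2,1/2}(\ol B)}\leq C\delta^{-1/2}.
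\]
By interpolation, $\|\sigma\|_{\ccal^2(\ol B)}\leq C$.
\end{proof}

Next we arrange the discs in countably many compact families. Consider a function $x(Z)=(Z_\nu-a)/\rho$, where $1\leq\nu\leq m$, $a\in\mathbb{Q}+i\mathbb{Q}$ and $\rho>0$ is rational. Let $\kcal$ be the set of holomorphic mappings $\gamma:\Delta_2\to\ol B$ such that $x\circ\gamma$ is the identity. By Montel's theorem, $\kcal$ is compact with respect to locally uniform convergence. We enumerate these families as $\kcal_1,\kcal_2,\ldots$ Every disc in $\ol B$ has a coordinate which is invertible near some point. Hence, after restriction and reparametrization, it belongs to one of the $\kcal_j$.

\begin{lem}\label{lem-step}
Let $(h,\Phi)$ be admissible on $U$, let $U'\Subset U$, and let $\kcal$ be one of the families $\kcal_j$. For small $\delta>0$ there are admissible pairs $(h_\delta,\Phi_\delta)$ on $U'$ which satisfy \eqref{eq-tame} and have the following property. If $\gamma\in\kcal$ and $h_\delta\circ\gamma\equiv c$, then
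\begin{equation}\label{eq-step}
|c|>1,\qquad|h(\gamma(0))|>1\qquad\text{and}\qquad\operatorname{diam}h(\gamma(\Delta_2))\leq C\delta.
\end{equation}
\end{lem}

\begin{proof}
Let $x(Z)$ be the function which defines $\kcal$, and choose $L>2$ with $|x|<L$ on $\ol{U'}$. With the mappings of Proposition~\ref{prop-model}, put
\[
h_\delta(Z):=R_\delta(x(Z),h(Z)),\qquad\Theta_\delta(Z):=\theta_\delta(x(Z),h(Z)).
\]
Then $\Theta_\delta$ is locally a smooth function of $h_\delta$, and on $U'$ we have
\[
\dist(\Theta_\delta,h)\leq C\delta,\qquad|D\Theta_\delta|\leq C,\qquad|D^2\Theta_\delta|\leq C/\delta.
\]
For small $\delta$ the mapping $\Theta_\delta$ is not constant, so neither is $h_\delta$.

Choose finitely many open sets $V_\alpha'\Subset V_\alpha\subset U$ such that the $V'_\alpha$ cover $\ol{U'}$ and $\Phi=\Psi_\alpha\circ h$ on $V_\alpha$. The mapping $h$ is open. So for all $\alpha$ and $\beta$, equal or not, $\Psi_\alpha$ and $\Psi_\beta$ are defined and coincide on the neighborhood $h(V_\alpha\cap V_\beta)$ of the compact set $h(\ol{V_\alpha'}\cap\ol{V_\beta'})$. For small $\delta$ the formula
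\[
\Phi_\delta:=\Psi_\alpha\circ\Theta_\delta\quad\text{on }V_\alpha'\cap U'
\]
therefore defines a function on $U'$. The pair $(h_\delta,\Phi_\delta)$ is admissible, and \eqref{eq-tame} follows from the chain rule.

Finally, let $\gamma\in\kcal$ and $h_\delta\circ\gamma\equiv c$. Proposition~\ref{prop-model}(3), applied to $\tau=h\circ\gamma$, gives the first two inequalities in \eqref{eq-step}. The third one holds because $\Theta_\delta\circ\gamma$ is constant.
\end{proof}

Lemma~\ref{lem-step} treats the fibers over one hemisphere. We now apply it twice.

\begin{prop}\label{prop-dense}
Let $\kcal$ be one of the families $\kcal_j$. Every admissible triple can be approximated in $\ecal$ by admissible triples $(h,\Phi,\psi)$ such that $\gamma^*T_\Phi\not\equiv0$ for all $\gamma\in\kcal$.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem-step} and~\ref{lem-potential}, we may start from a triple $(h,\Phi,\psi)$ with the property that
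\begin{equation}\label{eq-half}
\text{no }\gamma\in\kcal\text{ satisfies }h\circ\gamma\equiv c\text{ with }|c|\leq1.
\end{equation}
Apply Lemma~\ref{lem-step} to the admissible pair $(1/h,\Phi)$. We claim that, for small $\delta$, the resulting mapping $h_\delta$ is non-constant on each $\gamma\in\kcal$. Otherwise there are $\delta_j\to0$ and $\gamma_j\in\kcal$ with $h_{\delta_j}\circ\gamma_j$ constant, and we may assume that $\gamma_j\to\gamma\in\kcal$. By \eqref{eq-step} for $1/h$, we have $|h(\gamma_j(0))|<1$, and the diameter of the image of $h\circ\gamma_j$ tends to $0$. Then $\gamma$ violates \eqref{eq-half}. This proves the claim. In view of Lemma~\ref{lem-potential}, we may now assume that $h$ itself is non-constant on each $\gamma\in\kcal$.

The function $\kappa(t):=t/(1+|t|^2)$ is smooth on $\PP$, and its Jacobian vanishes only on $\{|t|=1\}$. Let $\Psi_\alpha$ be finitely many local factors which represent $\Phi$ near $\ol B$. At a point $t$ with $|t|\neq1$, the Jacobian of $\Psi_\alpha+\delta\kappa$ is a polynomial of degree two in $\delta$. Considering a countable dense set of such points, we see that for all but countably many $\delta>0$ each of these Jacobians is non-zero on a dense open subset of its domain.

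For such $\delta$ put $\Phi_\delta:=\Phi+\delta\,\kappa\circ h$. If $\gamma\in\kcal$, then $h\circ\gamma$ is an open mapping with isolated critical points, so $\gamma^*T_{\Phi_\delta}\not\equiv0$. The pairs $(h,\Phi_\delta)$ satisfy \eqref{eq-tame}, and Lemma~\ref{lem-potential} completes the proof.
\end{proof}

Denote by $\mathcal P$ the class of uniform limits on $\ol B$ of continuous real functions whose level sets in $B$ are $(m-1)$-filled. Denote by $\mathcal Q$ the class of uniform limits of continuous real functions $\psi$ for which $\{\impa w=\psi(Z)\}$ is $(m-1)$-filled in $B\times\CC$.

\begin{thm}\label{thm-functions}
Let $m\geq2$, let $\omega$ be a gauge and let $\eta>0$.
\begin{enumerate}
\item There is a function $\vphi\in\mathcal P\cap\ccal^\omega(\ol B)$ which is constant on no disc in $\ol B$.
\item There is a function $\psi\in\mathcal Q\cap\ccal^{1,\omega}(\ol B)$ which is harmonic on no disc in $\ol B$.
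\item There is a function $\vphi\in\mathcal P\cap\ccal^\infty(\ol B)$ such that $\{\vphi=0\}$ contains no disc and $\vol\{\vphi\neq0\}<\eta$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) and (2). Let $\mathcal X$ be the closure in $\ecal$ of the set of pairs $(\Phi,\psi)$ which come from admissible triples. It is a complete metric space, and it is not empty because $(Z_1,0,0)$ is admissible. Let $\mathcal X_j$ consist of those $(\Phi,\psi)\in\mathcal X$ for which $\repa\Phi\circ\gamma$ is not constant and $\psi\circ\gamma$ is not harmonic, for every $\gamma\in\kcal_j$.

Since $\kcal_j$ is compact, and locally uniform limits of constant or harmonic functions are again constant or harmonic, $\mathcal X_j$ is open. For an admissible triple, $\gamma^*T_\Phi\not\equiv0$ implies both conditions on $\gamma$. So $\mathcal X_j$ is dense by Proposition~\ref{prop-dense}. By Baire's theorem there is a pair $(\Phi,\psi)$ which lies in all $\mathcal X_j$. By Remark~\ref{rem-filled}, $\vphi:=\repa\Phi$ and $\psi$ are as required.

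(3). Call a real function $\alpha$ admissible if $(h,\alpha)$ is an admissible pair for some $h$. Then $(h,\alpha,0)$ is an admissible triple. Starting from $\alpha_0=0$, we construct admissible functions $\alpha_j$ with values in $[0,1]$ such that on $\ol B$
\begin{itemize}
\item[(a)] $\{\alpha_j<1\}\subset\{\alpha_{j-1}<1/2\}$,
\item[(b)] $\vol\big(\{\alpha_{j-1}=0\}\setminus\{\alpha_j=0\}\big)<2^{-j}\eta$,
\item[(c)] no member of $\kcal_j$ lies in $\{\alpha_j<1\}$.
\end{itemize}

Given $\alpha_{j-1}$, Proposition~\ref{prop-dense} provides an admissible real function $\alpha$ with $|\alpha-\alpha_{j-1}|<1/8$ on $\ol B$ which is non-constant on each $\gamma\in\kcal_j$. By compactness, the images of the functions $\alpha\circ\gamma$ are subintervals of $[-1,2]$ whose lengths are bounded from below by a positive number. So there is a finite set $E\subset\RR$ which meets all of them, and we can choose it with $\vol\alpha^{-1}(E)=0$. Let $g:\RR\to[0,1]$ be smooth, equal to $1$ on $E\cup[3/8,\infty)$, and equal to $0$ at all points of $(-\infty,1/8]$ outside a small neighborhood of $E$. Then $\alpha_j:=g\circ\alpha$ satisfies (a) and (c). It satisfies (b) if the neighborhood is small enough.

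Now let $\vartheta:\RR\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1/2]$ and equal to $1$ on $[3/4,\infty)$. Put
\[
\vphi:=\sum_{j\geq1}\eps_j\,\vartheta\circ\alpha_j,
\]
with $\eps_j>0$ so small that the series converges in $\ccal^\infty(\ol B)$. By (a), at each point of $B$ at most one $\alpha_j$ has its value in $[1/2,3/4]$, so all terms but at most one are locally constant there. Hence the partial sums have $(m-1)$-filled level sets, and $\vphi\in\mathcal P$. By (b), $\vol\{\vphi\neq0\}<\eta$. Finally, $\{\vphi=0\}\subset\{\alpha_j<1\}$ for every $j$, so by (c) this set contains no disc.
\end{proof}

The use in (3) of a non-negative function which vanishes on a set without discs recalls an example of Sibony described in the introduction of \cite{Du}.

\begin{rem}
For $\vphi$ as in (1), all the open sets $\{\vphi<c\}$ and $\{\vphi>c\}$ in $B$ are pseudoconvex. To see this, take approximants $\vphi_j$ with filled level sets and $|\vphi_j-\vphi|<1/j$. Apply Lemma~\ref{lem-limit} with $q=m-1$ to $S_j=\{\vphi_j\geq c-1/j\}$ and $S=\{\vphi\geq c\}$, and then do the same for $-\vphi$. So the phenomenon found in \cite{Sh82} for one common boundary can occur on all levels of a function at once.
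\end{rem}

\section{On $q$-Pseudoconcave Graphs without Discs}\label{sec-graphs}

The existence statements in the Main theorem are the case $q=n$ of the following result.

\begin{thm}\label{thm-graphs}
Let $q\geq n\geq1$, $p\geq0$ and $2n+k\geq2q+2$. Let $\omega$ be a gauge and let $\eta>0$.
\begin{enumerate}
\item There is a mapping $f:\ol{B''}\to\RR^k\times\CC^p$ of class $\ccal^\omega$ such that $\Gamma(f)$ is $q$-pseudoconcave and contains no disc.
\item If $2n+k\geq2q+3$, there is such a mapping of class $\ccal^{1,\omega}$.
\item There is a mapping $f$ of class $\ccal^\infty$ such that $\Gamma(f)$ is $q$-pseudoconcave and all discs in $\Gamma(f)$ lie over a set of measure less than $\eta$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $m:=q+1$ and $l:=m-n$, so that $2\leq2l\leq k$. For $(z,u)\in\ol{B''}$ the point
\[
Z:=(z,\,u_1+iu_2,\,\ldots,\,u_{2l-1}+iu_{2l})
\]
lies in $\ol B\subset\CC^m$. Given continuous real functions $\vphi$ and $\psi$ on $\ol B$, we define $f$ by
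\begin{gather*}
v_1=u_2,\qquad v_2=-u_1+\vphi(Z),\\
v_{2j-1}=u_{2j},\qquad v_{2j}=-u_{2j-1}\qquad(2\leq j\leq l),\\
(v_{2l+1},\ldots,v_k)=(\psi(Z),0,\ldots,0),\qquad\zeta=0.
\end{gather*}
If $k=2l$, the equation containing $\psi$ is omitted.

On the graph we have $Z=(z,w_1,w_3,\ldots,w_{2l-1})$. We complete these functions to complex linear coordinates $(Z,b,w',\zeta)$, where $w':=(w_{2l+1},\ldots,w_k)$ and
\[
b_j:=w_{2j-1}-iw_{2j}=(u_{2j-1}+v_{2j})+i(v_{2j-1}-u_{2j}),\qquad1\leq j\leq l.
\]
Inside $B''\times\RR^k\times\CC^p$ the graph is then given by
\begin{equation}\label{eq-graph}
b=(\vphi(Z),0,\ldots,0),\qquad\impa w'=(\psi(Z),0,\ldots,0),\qquad\zeta=0.
\end{equation}

If $\psi=0$ and the level sets of $\vphi$ are $q$-filled, then \eqref{eq-graph} is $q$-filled: move $Z$ in a level set and keep $b$ and $w'$ fixed. It is also $q$-filled if $k>2l$, $\vphi=0$ and $\{\impa w_{2l+1}=\psi(Z)\}$ is $q$-filled. By Lemma~\ref{lem-limit}, $\Gamma(f)$ is therefore $q$-pseudoconcave if $\vphi\in\mathcal P$ and $\psi=0$, and also if $k>2l$, $\vphi=0$ and $\psi\in\mathcal Q$.

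Let $\gamma$ be a disc in $\Gamma(f)$. If $Z\circ\gamma$ were constant, then $\gamma$ would be constant by \eqref{eq-graph}. So $Z\circ\gamma$ is a disc in $B$. The holomorphic function $b_1\circ\gamma$ is real, hence constant. Thus $\vphi$ is constant on $Z\circ\gamma$. If $k>2l$, then $\psi$ is harmonic on $Z\circ\gamma$, since it equals $\impa w_{2l+1}\circ\gamma$ there.

To obtain (1), take $\psi=0$ and $\vphi$ from Theorem~\ref{thm-functions}(1). In (2) we have $k>2l$, and we take $\vphi=0$ and $\psi$ from Theorem~\ref{thm-functions}(2). For (3), take $\psi=0$ and $\vphi$ from Theorem~\ref{thm-functions}(3), with $2^{-k}\eta$ in place of $\eta$. A disc in $\Gamma(f)$ projects into a level set of $\vphi$, which cannot be the zero set. So all discs lie over $\{(z,u)\in B'':\vphi(Z)\neq0\}$, and this set has measure less than $\eta$.
\end{proof}

\begin{rem}
For $k\leq1$ and $n\geq2$ the same argument applies with $m=n$. The graphs $\{\zeta=(\vphi(z),0,\ldots,0)\}$ for $k=0$, $p\geq1$, and $\{v=\psi(z),\ \zeta=0\}$ for $k=1$, are $(n-1)$-pseudoconcave and contain no disc. Thus the sharpness of the index $n$, shown in \cite{Va} for graphs over closed sets, holds for graphs over balls as well.
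\end{rem}

It remains to show that for $k=2$ the regularity in Theorem~\ref{thm-graphs}(1) cannot be raised to $\ccal^1$. The proof combines Bishop's discs \cite{Bi} with the quadratic form used by Baouendi and Treves \cite{BT}.

\begin{prop}\label{prop-C1}
Let $k=2$, let $f$ be of class $\ccal^1$, and let $\Gamma(f)$ be $n$-pseudoconcave. Then each point of a dense open subset of $\Gamma(f)$ lies on a disc in $\Gamma(f)$.
\end{prop}

\begin{proof}
The fibers of $\Gamma(f)$ over $\CC^n_z$ are real surfaces of class $\ccal^1$ in $\CC^{2+p}$. Their tangent planes are either complex lines or totally real, and the second condition is open in $\Gamma(f)$. Near an interior point of the set where the first condition holds, the fiber is a complex curve. It is therefore enough to find a disc through each point at which the fiber is totally real.

By Proposition~\ref{prop-known}(1) we may assume that $n=1$. After a translation and a complex linear change of $(w,\zeta)$, the point is the origin and the fiber is tangent there to $\{v=0,\ \zeta=0\}$. Near the origin our set is again the graph of a $\ccal^1$-mapping $f=(f_v,f_\zeta)$, now with $f(0)=0$ and $D_uf(0)=0$. Fix $s,M>0$ such that $\|D_uf_v\|\leq1/2$ and $\|D_zf_v\|\leq M$ for $|z|\leq s$ and $|u|\leq s$. Let $r>0$ be small compared with $s$.

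\smallskip\noindent\textbf{Step 1: an attached disc.}
Let $\mathcal Y$ be the set of $y\in W^{1,2}(S^1,\RR^2)$ with mean value $0$ and $\|y'\|_2\leq2Mr$, the measure on $S^1$ being normalized. This set is complete in the $L^2$-metric, and its members satisfy $|y|\leq4\pi Mr$. Put $F_y(t):=f_v(re^{it},y(t))$. Then $\|F_y'\|_2\leq2Mr$. The conjugation operator $\mathcal H$ has norm $1$ on $L^2$ and commutes with differentiation. So $y\mapsto-\mathcal HF_y$ maps $\mathcal Y$ into itself, and it is a contraction in $L^2$.

For its fixed point $y$, the function $y+iF_y$ is the boundary value of a continuous mapping $g:\ol{\Delta_r}\to\CC^2$ which is holomorphic in $\Delta_r$. We have $|g|=O(r)$, $\repa g(0)=0$, and $\impa g=f_v(z,\repa g)$ for $|z|=r$. For $|z|\leq r$, denote by $\gamma(z)$ the point of the graph which lies over $(z,\repa g(z))$. Then $\gamma$ is continuous and $\gamma(0)=0$.

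\smallskip\noindent\textbf{Step 2: $\gamma$ is holomorphic.}
Let $K$ be the part of the graph over $\{|z|\leq r,\ |u|\leq s\}$, and let $K'\subset K$ be the part where $|z|=r$ or $|u|=s$. The function
\[
\mu:=\repa\sum_{j=1}^2(w_j-g_j(z))^2=|u-\repa g(z)|^2-|v-\impa g(z)|^2
\]
is pluriharmonic for $|z|<r$. On $K\cap\{|z|=r\}$ we have $\mu\geq\frac34|u-\repa g(z)|^2$. On $K\cap\{|u|=s\}$ we have $\mu\geq\frac34s^2-O(r)>0$. Thus $\mu\geq0$ on $K'$, with equality only at the points $\gamma(z)$ with $|z|=r$.

We apply Proposition~\ref{prop-known}(2) to the part of $K$ over $\{|z|\leq r'\}$ and let $r'\to r$. For the function $-\mu$ this gives $\mu\geq0$ on $K$. Since $\mu(\gamma(z))\leq0$ by the definition of $\gamma$, it follows that $\mu\circ\gamma=0$. For the functions $|Q|-A\mu$, where $Q$ is a holomorphic polynomial and $A>0$, it gives
\[
|Q(\gamma(z))|\leq\max_{K'}\big(|Q|-A\mu\big)\ \longrightarrow\ \max_{|z'|=r}|Q(\gamma(z'))|\qquad(A\to\infty).
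\]
The functions $Q\circ\gamma$ thus form an algebra of continuous functions on $\ol{\Delta_r}$ which contains $1$ and $z$, and whose members attain their maximum modulus on the boundary circle. By a theorem of Rudin \cite[Theorem 12.13]{Ru}, all members of such an algebra are holomorphic. So $\gamma$ is the required disc.
\end{proof}

This completes the proof of the Main theorem.

\smallskip

One case of the regularity problem remains open. In Lemma~\ref{lem-step} the Lipschitz constant of $\Phi_\delta$ is bounded independently of $\delta$, and this is why every gauge can be reached. However, the bound grows each time the lemma is applied, so the method does not produce Lipschitz examples. We do not know whether every $n$-pseudoconcave Lipschitz graph over a ball in $\CC^n\times\RR^2$ contains a disc.

\end{document}
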